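\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{question}[theorem]{\sc Question}
\newcommand{\Sc}{\mathscr S}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Amenable simple locally compact groups]
{On simple locally compact groups with a cocompact amenable subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace, Reid and Willis asked whether a nondiscrete, compactly generated, topologically simple, totally disconnected locally compact group can be amenable. We prove that it cannot, unless it has an open pro-$p$ subgroup. More generally, if such a group has a cocompact amenable subgroup, then it has either an open pro-$p$ subgroup or a micro-supported action. The same alternative holds for closed groups acting 2-transitively on the boundary of a locally finite tree.
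\end{abstract}

\maketitle

\section{Introduction}

A number of papers relate global properties of simple locally compact groups to the structure of their profinite open subgroups (see \cite{bew,bm,crwes,crw,cast}). Let $\Sc$ be the class of totally disconnected locally compact groups that are nondiscrete, compactly generated and topologically simple. We consider the following question, raised in \cite[Question 2]{crw} and included in the problem list \cite{cm}.

\begin{question}\label{que} Can a group in $\Sc$ be amenable?
\end{question}

A locally compact group is amenable if each of its continuous actions on a nonempty compact Hausdorff space preserves a Radon probability measure. It is locally pro-$p$ if it has an open pro-$p$ subgroup. A subgroup is called locally normal if its normalizer is open.

For discrete groups the analogous question has a positive answer, due to Juschenko and Monod \cite{jm}. Caprace, Reid and Willis \cite{crw} gave a negative answer to Question \ref{que} for groups in which two nontrivial compact locally normal subgroups intersect trivially. This was extended to a larger class of groups in \cite{crwes}. Those results say nothing when any two such subgroups meet. The next theorem makes no assumption on locally normal subgroups.

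\begin{theorem}\label{main} Let $G\in\Sc$ and suppose that $G$ is not locally pro-$p$ for any prime $p$. Then $G$ is not amenable.
\end{theorem}

This settles Question \ref{que} for all groups except the locally pro-$p$ ones. Our method needs two primes, and we do not resolve the remaining case.

Theorem \ref{main} follows from a stronger result. An action on a topological space is called micro-supported if for every nonempty open set some element acts nontrivially and fixes all points outside that set.

\begin{theorem}\label{main2} Let $G\in\Sc$ have a closed cocompact amenable subgroup. Then either $G$ is locally pro-$p$ for some prime $p$, or $G$ has two nontrivial compact locally normal subgroups with trivial intersection. In the latter case $G$ has a continuous transitive micro-supported action on a profinite space.
\end{theorem}

By a theorem of Monod \cite{monod}, the hypothesis holds whenever $G$ belongs to a Gelfand pair. The groups $\mathrm{PSL}_n(\mathbb Q_p)$ show that the first alternative cannot be omitted.

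We give two applications. A subgroup $\Lambda$ of a group $\Gamma$ is commensurated if $\Lambda\cap\Lambda^g$ has finite index in $\Lambda$ for all $g\in\Gamma$. The link between such subgroups and Question \ref{que} was pointed out in \cite{crw}.

\begin{corollary}\label{comm} Every proper commensurated subgroup of a finitely generated simple amenable group is virtually residually a finite $p$-group for some prime $p$.
\end{corollary}

\begin{theorem}\label{tree} Let $T$ be a locally finite tree all of whose vertices have degree at least $3$, and let $G$ be a closed subgroup of $\mathrm{Aut}(T)$ acting $2$-transitively on the boundary $\partial T$. Then either $G$ is locally pro-$p$ for some prime $p$, or its action on $\partial T$ is micro-supported.
\end{theorem}

Reid \cite{reid} obtained the second alternative for groups without open prosoluble subgroups, leaving aside one exceptional pair of local actions.

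The starting point of the proofs is taken from Shumyatsky's work \cite{shu} on profinite groups with centralizers of bounded rank. If a finite quotient $X/K$ of a profinite group involves two primes $p$ and $q$, the Frattini argument supplies a pro-$q$ subgroup normalizing a Sylow $p$-subgroup of $K$. This one coprime pair can then be used in all finite quotients of $X$ at once. In \cite{shu} it bounds the rank of the Sylow subgroup. Here it produces a nontrivial subgroup lying in every subnormal supplement to $K$. We combine this with a compact $G$-space built from the generalized Fitting heights of locally normal subgroups.

Section 2 contains the known results that we use. Theorems \ref{main} and \ref{main2} are proved in Section 3, and the applications in Section 4. For profinite groups we refer to \cite{rz}.

\section{Preliminaries}

We write $A^g=g^{-1}Ag$. For $G\in\Sc$ let $\N$ be the set of nontrivial compact locally normal subgroups of $G$. If $A\in\N$, the map $g\mapsto A^g$ is locally constant, so it takes finitely many values on each compact subset of $G$. Note that $G$ is not compact, and so it has no nontrivial compact normal subgroups.

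The following facts are due to Caprace, Reid and Willis. In the lettering of the arXiv version of \cite{crw}, Parts (i), (ii) and (iii) come from Theorems A, G and C, and Part (iv) from Theorem I and Corollary J. See also \cite[Section 3.1]{cw}.

\begin{theorem}\label{crw} Let $G\in\Sc$.
\begin{enumerate}
\item[(i)] Every member of $\N$ is infinite.
\item[(ii)] If some member of $\N$ is a pro-$p$ group, then $G$ is locally pro-$p$.
\item[(iii)] Every $D\in\N$ has conjugates $D_1,\dots,D_m$ such that the product $(D_1\cap W)\cdots(D_m\cap W)$ is commensurated in $G$ whenever $W$ is a compact open subgroup normalizing each $D_i$.
\item[(iv)] Suppose that two members of $\N$ intersect trivially. Then $G$ is not amenable and has a continuous micro-supported action on a profinite space. This action is transitive if $G$ has a closed cocompact amenable subgroup.
\end{enumerate}
\end{theorem}

The next lemma is classical and goes back to Wielandt. Its second assertion is a consequence of the first.

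\begin{lemma}\label{wie} Let $A$ be a subnormal subgroup of a finite group $X$. If $S$ is a Sylow $p$-subgroup of $X$, then $A\cap S$ is a Sylow $p$-subgroup of $A$. If $p$ does not divide $|X:A|$, then $A$ contains every $p$-subgroup of $X$.
\end{lemma}

Call a closed subgroup $A$ of a profinite group $X$ \emph{pro-subnormal} if $AK$ is subnormal in $X$ for every open normal subgroup $K$. It suffices to check this for all sufficiently small $K$. Thus, if $A\leq Y\leq X$ with $Y$ open and $A$ is pro-subnormal in $X$, then $A$ is pro-subnormal in $Y$. The converse holds if $Y$ is normal in $X$. By compactness, the intersection of a descending chain of closed subnormal subgroups is pro-subnormal.

For an open normal subgroup $K$ of $X$, let $F_K$ be the preimage in $X$ of the Fitting subgroup of $X/K$.

\begin{lemma}\label{fit} Let $X$ be a profinite group having no nontrivial normal pro-$p$ subgroup for any prime $p$. Then every open subgroup of $X$ contains some $F_K$.
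\end{lemma}
\begin{proof} We have $F_{K'}\leq F_K$ whenever $K'\leq K$. The intersection of all the $F_K$ is a normal pronilpotent subgroup, and so it is trivial. Now use compactness.
\end{proof}

A finite group is quasinilpotent if it equals its generalized Fitting subgroup. The quotient of such a group by its Fitting subgroup is a direct product of nonabelian simple groups. The class of quasinilpotent groups contains all finite simple groups. It is closed under normal subgroups, quotients, subdirect products and products of normal subgroups \cite[Ch.~X, \S13]{hb}.

For a profinite group $X$ let $R(X)$ be the intersection of the open normal subgroups with quasinilpotent quotient. Set $R^0(X)=X$ and $R^{k+1}(X)=R(R^k(X))$. A continuous epimorphism $X\to Y$ maps $R^k(X)$ onto $R^k(Y)$.

\begin{lemma}\label{res} Let $A$ and $B$ be closed subgroups of a profinite group $X$.
\begin{enumerate}
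\item[(i)] If $A$ is subnormal in $X$, then $R^k(A)\leq R^k(X)$ for all $k$.
\item[(ii)] If $A$ and $B$ are normal in $X$, then $R^k(AB)=R^k(A)R^k(B)$ for all $k$.
\item[(iii)] Every open subgroup of $X$ contains $R^k(X)$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof} We may assume that $X$ is finite. By induction it is enough to prove (i) and (ii) for $k=1$. Part (i) holds because the image of $A$ in $X/R(X)$ is subnormal, hence quasinilpotent. It gives one inclusion in (ii). The other holds because $AB/R(A)R(B)$ is a product of two normal quasinilpotent subgroups. Finally, $R(Y)<Y$ for every nontrivial finite group $Y$, and (iii) follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

The Frattini argument of \cite{shu} enters through the following lemma.

\begin{lemma}\label{key} Let $X$ be a profinite group and $K$ an open normal subgroup such that $X/K$ is not nilpotent. Then the intersection of all pro-subnormal subgroups $A$ with $AK=X$ is a nontrivial normal subgroup of $X$.
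\end{lemma}
\begin{proof} The intersection is clearly normal. Choose a prime $p$ for which the Sylow $p$-subgroups of $X/K$ are not normal. Let $S$ be a Sylow $p$-subgroup of $X$, and put $S_0=S\cap K$ and $Y=N_X(S_0)$. Then $S\leq Y$, and the Frattini argument gives $X=YK$. Let $M$ be the smallest closed normal subgroup of $Y$ containing $S$. The group $MK/K$ is normal in $X/K$ and contains a Sylow $p$-subgroup, so it is not a $p$-group. Hence $M$ has a nontrivial Sylow $q$-subgroup $Q$ for some prime $q\neq p$.

Let $A$ be pro-subnormal with $AK=X$. We will show that $Q\leq A$. It is enough to do so modulo an arbitrary open normal subgroup of $X$ contained in $K$. We use bars for images in that finite quotient.

By Lemma \ref{wie}, $\bar A\cap\bar S$ is a Sylow $p$-subgroup of $\bar A$, and so it maps onto $SK/K$. Therefore $\bar S=(\bar A\cap\bar S)\bar S_0$. As $\bar S_0$ is normal in $\bar Y$, the product $B=(\bar A\cap\bar Y)\bar S_0$ is a subnormal subgroup of $\bar Y$. It contains $\bar S$, so by Lemma \ref{wie} it contains all conjugates of $\bar S$ in $\bar Y$. Thus $\bar Q\leq\bar M\leq B$. Finally, $\bar A\cap\bar Y$ is a subnormal subgroup of $p$-power index in $B$. By Lemma \ref{wie} it contains $\bar Q$.
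\end{proof}

In Lemmas \ref{finite}--\ref{space} we assume that $G\in\Sc$ is not locally pro-$p$ for any prime $p$. By Theorem \ref{crw} (ii), Lemma \ref{fit} then applies to every member of $\N$. The way we move subnormal subgroups around in the next proof is familiar from the Thompson--Wielandt theorem (cf.\ \cite[Section 2]{bm}).

\begin{lemma}\label{finite} Let $U$ be a compact open subgroup of $G$. There is a finite set $\D\subseteq\N$ such that every nontrivial pro-subnormal subgroup of $U$ has a normal subgroup which is conjugate in $G$ to a member of $\D$.
\end{lemma}
\begin{proof} Choose a finite set $\Sigma=\Sigma^{-1}$ such that $U\cup\Sigma$ generates $G$. Choose open normal subgroups $V_1$ and $V$ of $U$ such that $V^s\leq V_1\leq U^s$ for all $s\in\Sigma$. If $B\leq V$ is pro-subnormal in $U$ and $s\in\Sigma$, then $B^s$ is pro-subnormal in $U^s$, hence in $V_1$, hence in $U$. The same conclusion is obvious for $s\in U$.

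Let $A\neq1$ be pro-subnormal in $U$. We claim that some conjugate $A^g$ is pro-subnormal in $U$ and not contained in $V$. Otherwise the previous paragraph and induction on the word length of $g$ show that $A^g\leq V$ for all $g\in G$. This is impossible, since $G$ has no nontrivial compact normal subgroups.

By Lemma \ref{fit} there is an open normal subgroup $K$ of $U$, independent of $A$, such that $F_K\leq V$. For each subgroup $X$ with $K\leq X\leq U$ and $X/K$ nonnilpotent, let $D_X$ be the intersection in Lemma \ref{key}. These subgroups form a finite set $\D\subseteq\N$. Now take $X=A^gK$, with $g$ as in the claim. The group $X/K$ is subnormal in $U/K$ and does not lie in $F_K/K$, so it is not nilpotent. Hence $D_X$ is a normal subgroup of $A^g$.
\end{proof}

\begin{lemma}\label{deep} Let $A,B\in\N$.
\begin{enumerate}
\item[(i)] $R^k(A)\in\N$ for all $k$.
\item[(ii)] If $A\cap B$ is open in $A$, then $R^k(A)$ is a subnormal subgroup of $B$ for all large $k$.
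\end{enumerate}
\end{lemma}
\begin{proof} Let $W_0$ be a compact open subgroup normalizing $A$ and $B$.

For (i) it is enough to show that $R(A)\neq1$. Suppose that $R(A)=1$. By Lemma \ref{fit}, $A$ is the inverse limit of the groups $A/F_K$, each of which is a direct product of nonabelian simple groups. Hence $A$ is a Cartesian product of nonabelian finite simple groups (see \cite{wil83}). A simple factor of $A$ is subnormal in the compact open subgroup $AW_0$, so by Lemma \ref{finite} it contains a member of $\N$. This contradicts Theorem \ref{crw} (i).

For (ii) let $W$ be the normal core of $W_0$ in $BW_0$. By Lemma \ref{res} (iii) we have $R^k(A)\leq B\cap W$ for all large $k$. The subgroup $R^k(A)$ is normalized by $W$, and $B\cap W$ is normal in $B$.
\end{proof}

The intersection $N$ in the next proof is a relative version of the subgroups $U_\pm$ introduced by Willis \cite{willis}.

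\begin{lemma}\label{ray} Let $U$ be a compact open subgroup of $G$ and let $x\in G$. Suppose that $L\in\N$ is commensurated in $G$, normal in $U$ and contained in $U^x\cap U^{x^{-1}}$. Then some $E\in\N$ is a subnormal subgroup of $L^{x^n}$ for every $n\geq0$.
\end{lemma}
\begin{proof} Put
$$N_n=L\cap L^x\cap\dots\cap L^{x^n},\qquad N=\bigcap_{n\geq0}N_n.$$
The hypotheses imply that $L^{x^i}$ and $L^{x^{i+1}}$ normalize each other. Forming the intersection one term at a time, starting from either end, we see that $N_n$ is subnormal both in $L$ and in $L^{x^n}$. In particular, $N$ is pro-subnormal in $U$.

Let us show that $N\neq1$. The formula
$$\Delta(g)=|L^g:L\cap L^g|\,/\,|L:L\cap L^g|$$
defines a homomorphism from $G$ to the positive rationals, which does not change if $L$ is replaced by a subgroup of finite index. Its kernel contains $U$. As $G$ is topologically simple, $\Delta$ is trivial. Suppose that $N=1$. Since $L\cap L^{x^{-1}}$ is open in $L$, it contains some $N_n$. Then
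$$N_n\leq L^{x^{-1}}\cap L\cap\dots\cap L^{x^{n-1}}=N_n^{x^{-1}}.$$
Equality holds because $\Delta$ is trivial. So $x$ normalizes $N_n$, whence $N=N_n$. This is a contradiction, since $N_n$ has finite index in the infinite group $L$.

By Lemma \ref{finite}, $N$ contains some $E_0\in\N$. By Lemma \ref{deep} we can choose $k$ so that $E=R^k(E_0)$ is subnormal in $U$. Then $E\in\N$ is subnormal in each $N_n$, and hence in each $L^{x^n}$.
\end{proof}

We now construct the space on which amenability will be used, imitating the horofunction compactification of a metric space. Give $\overline{\mathbb Z}=\mathbb Z\cup\{\pm\infty\}$ the order topology, which is compact, and let adding an integer leave $\pm\infty$ unchanged. Fix a commensurated subgroup $L\in\N$. Let $\Omega$ be the set of all functions $f:\N\to\overline{\mathbb Z}$ such that
\begin{enumerate}
\item[(a)] $f(A)\leq f(B)$ whenever $A$ is subnormal in $B$;
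\item[(b)] $f(AB)=\max\{f(A),f(B)\}$ whenever $A$ and $B$ normalize each other;
\item[(c)] $f(R(A))=f(A)-1$ for all $A$;
\item[(d)] $f(L)=0$.
\end{enumerate}
We give $\Omega$ the topology of pointwise convergence.

\begin{lemma}\label{space} The following statements hold.
\begin{enumerate}
\item[(i)] $\Omega$ is compact and nonempty.
\item[(ii)] If $A,B\in\N$ and $A\cap B$ is open in $A$, there is an integer $k$ such that $f(A)\leq f(B)+k$ for all $f\in\Omega$.
\item[(iii)] The formula $(gf)(A)=f(A^g)-f(L^g)$ defines a continuous action of $G$ on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof} Conditions (a)--(d) are closed, so $\Omega$ is compact. For an open subgroup $W$ of $G$ put
$$h_W(A)=\min\{k\geq0\mid R^k(A)\leq W\},\qquad f_W(A)=h_W(A)-h_W(L).$$
By Lemma \ref{res} these numbers are finite and $f_W$ satisfies (a), (b) and (d). For a given $A$, condition (c) holds as soon as $W$ does not contain $A$. Therefore any cluster point of the net $(f_W)$ in $\overline{\mathbb Z}^{\N}$, as $W$ decreases, belongs to $\Omega$. This proves (i).

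For (ii) choose $k$ as in Lemma \ref{deep} (ii). Then $f(A)-k=f(R^k(A))\leq f(B)$.

By (ii) and (d), for fixed $g$ the continuous function $f\mapsto f(L^g)$ is integer-valued and bounded. So $gf$ is well defined, lies in $\Omega$ and depends continuously on $f$. Both $g(hf)$ and $(gh)f$ take the value $f(A^{gh})-f(L^{gh})$ at $A$, so we have an action. It is jointly continuous because $g\mapsto A^g$ and $g\mapsto L^g$ are locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}.]
Let $P$ be a closed cocompact amenable subgroup of $G$, and write $G=CP$ with $C$ compact. Assume that $G$ is not locally pro-$p$ for any $p$ and that any two members of $\N$ intersect nontrivially. Then $\N$ is closed under finite intersections. In view of Theorem \ref{crw} (iv), it suffices to obtain a contradiction. Fix a compact open subgroup $U$ and a set $\D$ as in Lemma \ref{finite}.

\medskip
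\emph{Step 1. There are $D\in\N$ and $x\in P$ such that $D^x$ is subnormal in $R(D)$ and every member of $\N$ contains a conjugate of $D$.}

Let $A\in\N$. By Lemma \ref{deep}, for some $k\geq1$ the group $R^k(A)$ is a nontrivial subnormal subgroup of $U$. Hence $R(A)$ has a subnormal subgroup conjugate to a member of $\D$. In particular, $A$ contains a conjugate of the intersection $A_0$ of all members of $\D$.

Since $A_0\in\N$, we can choose successively subgroups $A_1,A_2,\dots$, each conjugate to a member of $\D$, such that $A_{i+1}$ is subnormal in $R(A_i)$. As $G=CP$, the conjugates of members of $\D$ fall into finitely many $P$-orbits. So $A_j=A_i^x$ for some $j>i\geq1$ and $x\in P$. The subgroup $D=A_i$ lies in $A_0$ and has the required properties.

\medskip
\emph{Step 2. The choice of $L$.}

Take conjugates $D_1,\dots,D_m$ of $D$ as in Theorem \ref{crw} (iii). The product described there is commensurated and contains an open subgroup of $D_1$. It therefore contains an open subgroup of every conjugate of $D$. Hence the conclusion of Theorem \ref{crw} (iii) survives if we add finitely many conjugates of $D$ to the list. We may thus assume that the list includes $D$ and is invariant under $U$.

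Let $W$ be an open normal subgroup of $U$ which normalizes each $D_i$ and lies in $U^x\cap U^{x^{-1}}$. Put
$$L=(D_1\cap W)\cdots(D_m\cap W).$$
Then $L$ satisfies the hypotheses of Lemma \ref{ray}. Let $E$ be the subgroup given by that lemma, and let $\Omega$ be the space associated with $L$. By Lemma \ref{space} (ii) there is an integer $k$ such that $f(D)\leq k$ for all $f\in\Omega$. Also, $D^{x^{n+1}}$ is subnormal in $R(D^{x^n})$ for each $n$. Using (a) and (c), we obtain
$$f(D^{x^n})\leq k-n\quad\text{and}\quad f(L^{x^n})\geq f(E)\eqno(*)$$
for all $f\in\Omega$ and $n\geq0$.

Since $P$ is amenable, Lemma \ref{space} shows that it preserves a Radon probability measure $\mu$ on $\Omega$. For $A\in\N$ define the open set
$$\Omega(A)=\{f\in\Omega\mid f(A)>-\infty\}.$$

\medskip
\emph{Step 3. We have $\mu(\Omega(B))=1$ for every $B\in\N$.}

By Lemma \ref{space} (ii), $A\leq B$ implies $\Omega(A)\subseteq\Omega(B)$. Moreover $y\,\Omega(B^y)=\Omega(B)$, so $\mu(\Omega(B^y))=\mu(\Omega(B))$ for $y\in P$.

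Let $B\in\N$ and $g\in G$. The intersection $B_0=\bigcap_{c\in C}B^{c^{-1}}$ has only finitely many distinct terms, so $B_0\in\N$. By Step 1, $D^h\leq B_0$ for some $h\in G$. Write $h^{-1}g=cy$ with $c\in C$ and $y\in P$. Then $D^g\leq B_0^{cy}\leq B^y$. We conclude that
$$\mu(\Omega(D^g))\leq\mu(\Omega(B))\quad\text{for all $g\in G$ and $B\in\N$.}\eqno(**)$$

Apply this to $B_1=D_1\cap\dots\cap D_m$. Each set $\Omega(D_i)$ contains $\Omega(B_1)$, and by $(**)$ the difference has measure zero. On the other hand, (b) and (d) give
$$\max_i f(D_i\cap W)=f(L)=0$$
for every $f\in\Omega$, so the sets $\Omega(D_i)$ cover $\Omega$. Hence each of them has measure $1$. The assertion now follows from $(**)$.

\medskip
\emph{Step 4. The contradiction.}

We finish with a recurrence argument, in the spirit of \cite{furst}. By Step 3 there is an integer $t$ such that both sets
$$\Omega_1=\{f\mid f(D)\geq-t\},\qquad \Omega_2=\{f\mid f(E)\geq-t\}$$
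have measure greater than $1/2$. Choose a positive integer $n>k+2t$. Since $x$ preserves $\mu$, there is $f\in\Omega_2$ such that $x^nf\in\Omega_1$. By $(*)$,
$$-t\leq(x^nf)(D)=f(D^{x^n})-f(L^{x^n})\leq k-n+t.$$
This contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
Suppose that $G$ is amenable. Then $G$ is a cocompact amenable subgroup of itself, so by Theorem \ref{main2} two members of $\N$ intersect trivially. This contradicts Theorem \ref{crw} (iv).
\end{proof}

\section{Proofs of Corollary \ref{comm} and Theorem \ref{tree}}

To pass from discrete groups to the class $\Sc$ we use a result of Reid and Wesolek. It is obtained by taking the top factor of the series in \cite[Theorem 1.3]{rw}.

\begin{theorem}\label{rw} Every nontrivial compactly generated totally disconnected locally compact group has a nontrivial Hausdorff quotient which is compact, discrete or a member of $\Sc$.
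\end{theorem}

\begin{proof}[Proof of Corollary \ref{comm}.]
Let $\Lambda$ be a proper commensurated subgroup of a finitely generated simple amenable group $\Gamma$. We may assume that $\Lambda$ is infinite. The group $\Gamma$ acts faithfully on $\Gamma/\Lambda$, and all orbits of $\Lambda$ are finite. Therefore the closure of $\Gamma$ in $\mathrm{Sym}(\Gamma/\Lambda)$ is a totally disconnected locally compact group in which the closure of $\Lambda$ is compact and open. It is compactly generated because $\Gamma$ is finitely generated.

Let $G$ be a quotient of this group as in Theorem \ref{rw}. Being simple, $\Gamma$ embeds in $G$ as a dense subgroup, and so $G$ is amenable. The group $G$ is not compact, since $\Gamma$ is not residually finite. It is not discrete, since the infinite subgroup $\Lambda$ has compact closure. Thus $G\in\Sc$. By Theorem \ref{main}, $G$ has an open pro-$p$ subgroup for some $p$. Its intersection with $\Lambda$ has finite index in $\Lambda$ and is residually a finite $p$-group.
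\end{proof}

For trees we need two more facts. The first is due to Burger and Mozes \cite[Section 3.1]{bm}. The second is due to Caprace, Reid and Wesolek \cite{crwes}; see also \cite[Section 3.1]{cw}.

\begin{theorem}\label{bm} The following statements hold.
\begin{enumerate}
\item[(i)] A group $G$ as in Theorem \ref{tree} has a closed normal subgroup $H\in\Sc$ which is $2$-transitive on $\partial T$. The vertex stabilizers of $H$ are transitive on $\partial T$.
\item[(ii)] If a totally disconnected locally compact group acts continuously and faithfully by automorphisms on a locally pro-$p$ group in $\Sc$, then it is itself locally pro-$p$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tree}.]
Let $H$ be as in Theorem \ref{bm} (i). It stabilizes no vertex, edge or end, so it contains a hyperbolic element $x$. By $2$-transitivity, any two distinct ends are the repelling and attracting ends of some $H$-conjugate of $x$. In particular, $C_G(H)$ fixes every end and so is trivial. If $H$ is locally pro-$p$, then so is $G$, by Theorem \ref{bm} (ii). We therefore assume that $H$ is not locally pro-$p$ for any $p$.

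Let $U$ be the stabilizer in $H$ of a vertex $v$, and let $L$ be an open normal subgroup of $U$ contained in $U^x\cap U^{x^{-1}}$. Lemma \ref{ray}, applied in $H$, gives a nontrivial locally normal subgroup $E$ of $H$ fixing the vertices $x^{-n}v$ for all $n\geq0$. Hence $E$ fixes the repelling end $\xi$ of $x$. It then fixes every point of the orbit $O$ of $\xi$ under $N_U(E)$. Since $U$ is transitive on $\partial T$ and $N_U(E)$ is open in $U$, the set $O$ is open.

Let $O'$ be any nonempty open subset of $\partial T$. Choose a conjugate $y$ of $x$ with repelling end $\xi$ and attracting end in $O'$. For large $n$ we have $y^n(\partial T\setminus O)\subseteq O'$. The group $y^nEy^{-n}$ then fixes every point outside $O'$. It acts nontrivially on $\partial T$, because all vertices of $T$ have degree at least $3$. So the action is micro-supported.
\end{proof}

\end{document}
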